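# A complete asymptotic expansion for the emergence of the core in random hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dembo and Montanari determined the probability that a random hypergraph with $n$ edges has a nonempty 2-core in the critical window, with error $O(n^{-5/26+\eta})$ for every $\eta>0$. Szczegot reduced the error to $O(n^{-1/4+\eta})$. We prove an expansion to all orders in $n^{-1/6}$, for every $k$-core with a discontinuous transition. We compute the $n^{-1/3}$ term and show that it is nonzero, which solves a problem of Dembo and Montanari. The first three terms also hold, with error $O(n^{-1/2})$, for uniformly random simple graphs and hypergraphs.

## 1. Results

Fix integers $k,l\ge2$ with $(k,l)\ne(2,2)$. Consider the hypergraph on $[m]$ whose $n$ edges are independent uniform elements of $[m]^l$. Degrees are counted with multiplicity. A set of edges is a *stopping set* if every vertex it covers is covered at least $k$ times. Unions of stopping sets are stopping sets, and the largest one is the *$k$-core*. Let $P(n,m)$ be the probability that the $k$-core is nonempty.

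### Constants

Put
$$\psi_j(\lambda)=\mathbb P(\mathrm{Po}(\lambda)\ge j),\qquad \pi(\lambda)=\mathbb P(\mathrm{Po}(\lambda)=k-1)/\psi_{k-1}(\lambda).$$
The series $1/\pi=1+\lambda/k+\cdots$ has positive coefficients, so $\pi'<0$ and $\pi$ decreases from $1$ to $0$. Let $\lambda_*$ solve $(k-1)(l-1)\pi(\lambda_*)=1$, and set
$$u=\psi_{k-1}(\lambda_*),\qquad \rho_c=lu^{l-1}/\lambda_*,\qquad L_*=lu^l.$$
Define
$$
\begin{aligned}
\mathsf F&=\frac{1+(l-1)(\lambda_*-k+1)}{L_*},&\quad \mathsf G&=k-1-\frac1{l-1},\\
\mathsf Q&=L_*\lambda_*(1-u)-\frac{L_*^2}{(l-1)^2},& \mathsf N&=\frac{L_*}{(l-1)\rho_c}.
\end{aligned}\tag{1.1}
$$
These four numbers are positive, by Section 6. Put
$$\alpha=\frac{\sqrt{\mathsf Q}}{\mathsf N},\qquad \beta=\mathsf G^{2/3}\mathsf F^{-1/3}\mathsf Q^{-1/2},\qquad x=\frac{m-\rho_cn}{\alpha\sqrt n}.$$

Let $W$ be a two-sided standard Brownian motion. Let $M$ be the maximum of $W(s)-s^2/2$, and let $S$ be its almost surely unique location. Define
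$$\Omega=\mathbb EM,\qquad \Omega_2=\mathbb EM^2-\mathbb E|S|.$$
It is known that $\Omega=0.996\ldots$ [4, 8], and that $\mathbb ES^2=2\Omega/3$ (Groeneboom; see [7, Section 1]). Hence
$$\Omega_2\ge\Omega^2-\sqrt{2\Omega/3}>0.\tag{1.2}$$
We write $\Phi$ and $\varphi$ for the standard normal distribution function and density.

### Previous results

For $k=2$, $l\ge3$ and $m=\lfloor\rho_cn+r\sqrt n\rfloor$ with $r$ fixed, Dembo and Montanari [5, Theorem 2.3] proved
$$P(n,m)=\Phi(-x)+\beta\Omega\varphi(x)n^{-1/6}+O(n^{-\eta})\qquad\text{for all }\eta<5/26.$$
Szczegot [12] improved this to all $\eta<1/4$, and also treated irregular edge sizes and several critical times. For $k$-cores of random graphs, Janson and Łuczak [10] proved the Gaussian limit with error $o(1)$. For the related problem of Brownian motion crossing a sharply curved boundary, Barbour [1] gave a corrected normal approximation with error $O(n^{-1/2}\log n)$.

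Dembo and Montanari conjectured that the next term has order $n^{-1/3}$, and posed its determination as an open problem [5, Remark 2.4]. They also expected their formula to extend to simple hypergraphs [5, Remark 2.7].

### New results

**Theorem 1.** There are polynomials $A_j,B_j$, depending only on $k$ and $l$, such that for every $J\ge1$, uniformly for bounded $x$,
$$P(n,m)=\Phi(-x)+\sum_{j=1}^Jn^{-j/6}\big(A_j(x)\varphi(x)+B_j(x)\Phi(x)\big)+O(n^{-(J+1)/6}).$$
Here $B_1=\dots=B_5=0$, and
$$A_1(x)=\beta\Omega,\qquad A_2(x)=\tfrac12\beta^2\Omega_2\,x.$$
For $J\le5$ the estimate is uniform over all $m\ge1$.

In the notation of [5], this gives
$$P_l(n,\rho_c+rn^{-1/2})=\Phi\Big(-\frac r{\alpha}\Big)+\beta\Omega\,\Phi'\Big(-\frac r{\alpha}\Big)n^{-1/6}+\frac{\beta^2\Omega_2}2\,\Phi''\Big(-\frac r{\alpha}\Big)n^{-1/3}+O(n^{-1/2}).$$
By (1.2), the new term is nonzero whenever $r\ne0$. The left side is a step function of $r$ whose jumps have order $n^{-1/2}$, by Theorem 1 with $J=3$. So no approximation continuous in $r$ has a uniform error of smaller order.

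**Theorem 2.** Consider a uniformly random simple $l$-uniform hypergraph with $m$ vertices and $n$ edges. Uniformly for $m/n$ in compact subsets of $(0,\infty)$, its $k$-core is nonempty with probability
$$\Phi(-x)+\beta\Omega\varphi(x)n^{-1/6}+\tfrac12\beta^2\Omega_2\,x\varphi(x)n^{-1/3}+O(n^{-1/2}).$$

The case $l=2$ is the $k$-core of the Erdős–Rényi graph, $k\ge3$.

As in [5], we study a peeling chain. The proofs in [5, 12] couple this chain to a Brownian motion. We instead use matched asymptotic expansions to construct a function that is harmonic for the chain to any prescribed order. The chain cannot jump over its absorbing boundary, so the boundary condition can be imposed exactly.

## 2. A theorem on Markov chains

Write $\delta=n^{-1/6}$ and $\epsilon=n^{-1/2}$. The notation $\tilde O$ hides powers of $\log n$. *Negligible* means $O(n^{-N})$ for every $N$. A family of smooth functions on $\mathbb R^d$ is *tame* if each derivative, including the zeroth, is bounded by $C(\log n)^C(1+|y|)^C$, where $C$ may depend on the derivative. Let $\varphi_Q$ be the centred Gaussian density with covariance $Q$.

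Let $r=O(\sqrt{\log n})$ range over a set $\mathcal R_n$ that is $O(\epsilon)$-dense in $[-1,1]$. For each $(n,r)$, let $Z_\tau$ be a Markov chain in $[0,\infty)\times\mathbb R^{d-1}$ with jumps in a fixed finite set. Its first coordinate is $X_\tau$, and it is stopped at $\sigma=\min\{\tau:X_\tau=0\}$.

Let $z:[0,\theta_1]\to\mathbb R^d$ be a fixed smooth curve, and let $\mathcal O\subset\mathbb R^{1+d}$ be a neighbourhood of its graph. Put $Y_\tau=\epsilon(Z_\tau-nz(\tau/n))$. We assume the following, uniformly in $r$.

**(H1)** There are smooth functions $p_{e,i}$ on $\mathcal O$, with $\sum_ep_{e,0}=1$, such that for every $I$ the probability of the jump $e$ is
$$\sum_{i=0}^In^{-i}p_{e,i}(\tau/n,Z_\tau/n)+O(n^{-I-1})$$
whenever $X_\tau>0$ and $(\tau/n,Z_\tau/n)\in\mathcal O$.

**(H2)** Put $\mathbf b=\sum_ee\,p_{e,0}$. Then $z'=\mathbf b(\theta,z)$. The numbers $p_{e,0}(\theta,z(\theta))$ form a probability distribution, whose covariance we call $G(\theta)$. We have $z_1>0$ except at one point $\theta_c\in(0,\theta_1)$, where
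$$z_1(\theta_c)=0,\qquad \mathsf F:=z_1''(\theta_c)>0,\qquad \mathsf G:=G_{11}(\theta_c)>0.$$

**(H3)** We have $Z_0=O(n)$, and $\mathbb P(|Y_0|>\log n)$ is negligible. There are a vector $\nu_0$, a positive definite matrix $Q_0$, and polynomials $E^0_j$ with $E_j^0(r,0)=0$, such that for every $J$ and every tame $g$,
$$\mathbb Eg(Y_0)=\int g(y)\Big(1+\sum_{j=1}^J\epsilon^jE_j^0(r,\nabla)\Big)\varphi_{Q_0}(y-r\nu_0)\,dy+\tilde O(\epsilon^{J+1}).$$

Let $\mathsf A(\theta)=D_z\mathbf b(\theta,z(\theta))$, and solve
$$\nu'=\mathsf A\nu,\qquad Q'=\mathsf AQ+Q\mathsf A^\top+G,\qquad \nu(0)=\nu_0,\quad Q(0)=Q_0.$$
Then $Q(\theta)$ is positive definite. Put $\mathsf Q=Q_{11}(\theta_c)$ and $\mathsf N=\nu_1(\theta_c)$, and assume $\mathsf N>0$. Define $\alpha$ and $\beta$ from these as in Section 1, and let $x=r/\alpha$.

**Theorem 3.** There are polynomials $a_j$, with $a_1=\beta\Omega$ and $a_2(x)=\frac12\beta^2\Omega_2x$, such that for every $J\ge1$, uniformly in $r\in\mathcal R_n$,
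$$\Pi:=\mathbb P(\sigma\le n\theta_1)=\Phi(-x)+\varphi(x)\sum_{j=1}^Ja_j(x)\delta^j+O(\delta^{J+1}).$$

The proof runs through Section 5. By subtracting constant multiples of $X$ from the other coordinates, we may assume that
$$G_{1i}(\theta_c)=0\qquad(i\ge2).\tag{2.1}$$
This preserves the hypotheses and the constants $\mathsf F,\mathsf G,\mathsf Q,\mathsf N$.

Set $c_x=\mathsf G^{2/3}\mathsf F^{-1/3}$ and $c_t=\mathsf G^{1/3}\mathsf F^{-2/3}$, so that $c_x^2=\mathsf Gc_t$ and $c_x=\mathsf Fc_t^2$. The *inner coordinates* $(t,\xi,w)$ are given by
$$\tau/n=\theta_c+\delta^2c_tt,\qquad X=\delta^{-2}c_x\xi,$$
with $w$ the vector of the last $d-1$ coordinates of $Y$. Let $\sigma^*$ be the minimum of $\sigma$, $\lfloor n\theta_1\rfloor$, and the first time at which $|Y_\tau|>\log^2n$.

**Lemma 4.** Outside an event of negligible probability, $\sigma^*=\sigma\wedge\lfloor n\theta_1\rfloor$, and $\xi\ge ct^2$ at all times $\tau\le\sigma^*$ with $t\ge\log^2n$. Here $c>0$ is a constant.

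*Proof.* Consider the martingale part of the chain stopped at $\sigma^*$. By Azuma's inequality we may assume that its increment over every interval of length $j$ is at most $\sqrt j\log n$. We may also assume $|Y_0|\le\log n$. Before $\sigma^*$, the drift is $z'(\tau/n)+O(\epsilon|Y_\tau|+1/n)$. Gronwall's inequality gives $|Y_\tau|=O(\log n)$ up to $\sigma^*$, which proves the first claim.

Next, sum the increments of $X$ from time $\lceil n\theta_c\rceil$. Using $X\ge0$ and $z_1(\theta)\ge c'(\theta-\theta_c)^2$, we get
$$\xi\ge c''t^2-O(t\delta\log^2n+\sqrt t\log n).$$
This proves the second claim. ∎

Fix $K>2$. Call $T$ *admissible* if $\log^2n\le T\le\log^Kn$ and
$$\tau_0:=n\theta_0\in\mathbb Z,\qquad\text{where }\theta_0:=\theta_c-\delta^2c_tT.$$
All estimates below are uniform in admissible $T$.

## 3. The chain after time $\tau_0$

### 3.1 The limiting equation

On $\mathbb R\times[0,\infty)$, with $t_-=\max(-t,0)$, put
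$$\mathcal B_0=\partial_t+t\partial_\xi+\tfrac12\partial_\xi^2,\qquad \zeta=\xi-\tfrac12t_-^2,\qquad \omega=\exp\Big(-\frac{|\zeta|}{1+t_-}\Big).$$
Let $\mathcal W$ consist of the functions that are smooth up to the boundary and for which each derivative, including the zeroth, is bounded by $C(1+|t|)^C\omega^c$. The constants $C,c>0$ may depend on the derivative. This class is closed under differentiation and under multiplication by polynomials in $(t,\xi)$.

The diffusion associated with $\mathcal B_0$, started at $(t,\xi)$, is
$$\Xi_s=\xi+\tfrac12(s^2-t^2)-W(s)+W(t),\qquad s\ge t.$$
Let $\varsigma$ be its hitting time of $0$, and define
$$f_0(t,\xi)=\mathbb P(\varsigma<\infty),\qquad \mathcal Gg(t,\xi)=\mathbb E\int_t^\varsigma g(s,\Xi_s)\,ds.$$
For $T\ge0$, let $M_T=\max_{s\ge-T}(W(s)-s^2/2)$ and $R_T=M_T-W(-T)$. Then
$$f_0(-T,\xi)=\mathbb P(R_T\ge\zeta),\qquad R_T\ge-T^2/2.\tag{3.1}$$

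**Lemma 5.**

(i) If $g\in\mathcal W$, then $\mathcal Gg$ is the unique $h\in\mathcal W$ with $\mathcal B_0h=-g$ and $h(t,0)=0$.

(ii) The function $f_0$ is smooth, $\mathcal B_0f_0=0$, $f_0(t,0)=1$, and $|f_0-\mathbf 1_{\zeta<0}|\le C\omega$. All its derivatives of positive order belong to $\mathcal W$.

*Proof. Pointwise bounds.* For $t\ge0$ we have $\omega=e^{-\xi}$ and
$$\mathbb Ee^{-c\Xi_s}\le e^{-c\xi}\exp\big(-c(s-t)^2/2+c^2(s-t)/2\big).\tag{3.2}$$
For $t\le s\le0$, the coordinate $\zeta$ of $(s,\Xi_s)$ is a Brownian motion, so
$$\mathbb E\,\omega(s,\Xi_s)^c\le\omega(t,\xi)^c\,\mathbb E\exp\Big(\frac{c|W(s)-W(t)|}{1+|t|}\Big)\le C\omega(t,\xi)^c.$$
Integrate these bounds in $s$, using the Markov property at time $0$ when $t<0$. This gives $\mathcal G|g|\le C(1+|t|)^C\omega^c$.

Since $s^2/2\ge a|s|-a^2/2$ for every $a>0$, the variable $M$ has all exponential moments. As $|R_T|\le M+|W(-T)|$, the expectation $\mathbb E\exp(|R_T|/(1+T))$ is bounded in $T$. With (3.1), this proves $|f_0-\mathbf 1_{\zeta<0}|\le C\omega$ for $t\le0$. For $t\ge0$, use $f_0(t,\xi)\le f_0(0,\xi)$.

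*Derivatives.* Let $\varrho=(1+|t|)^{-1}$ and
$$\mathcal C=\{(t',\xi'):|t'-t|\le\varrho^2,\ |\xi'-\xi|\le\varrho,\ \xi'\ge0\}.$$
After parabolic rescaling of $\mathcal C$ to unit size, the coefficients of $\mathcal B_0$ and all their derivatives are bounded uniformly in $(t,\xi)$. Suppose $\mathcal B_0h=-g$ and $h$ is constant on $\xi=0$. The interior and boundary Schauder estimates [11, Chapter IV] then give, for each multi-index $a$ and some $N=N(a)$,
$$|\partial^ah(t,\xi)|\le C(1+|t|)^C\Big(\sup_{\mathcal C}|h|+\|g\|_{C^N(\mathcal C)}\Big).\tag{3.3}$$

By Itô's formula, $\mathcal Gg$ and $f_0$ are locally bounded pointwise limits of solutions of the corresponding Dirichlet problems on increasing rectangles, with the data cut off near the corners. By (3.3), they are therefore smooth up to the boundary and solve the stated equations.

On $\mathcal C$ we have $\omega\le C\omega(t,\xi)^{1/2}$. Thus (3.3) gives $\mathcal Gg\in\mathcal W$. For $f_0$, apply (3.3) after subtracting the value of $\mathbf 1_{\zeta<0}$ at $(t,\xi)$. If this indicator is not constant on $\mathcal C$, then $\omega(t,\xi)$ is bounded below, so the required bound holds in that case too.

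Finally, let $h\in\mathcal W$ satisfy $\mathcal B_0h=0$ and $h(t,0)=0$. Then $h(t,\xi)=\mathbb E[h(s,\Xi_s);s<\varsigma]$, which tends to $0$ as $s\to\infty$ by (3.2). ∎

### 3.2 Correctors

Consider a step taken before $\sigma^*$ with $|t|\le T+1$. Write $\hat z$ for the last $d-1$ coordinates of $z$. At $\theta=\theta_c+\delta^2c_tt$, the rescaled state is
$$Z/n=(\delta^4c_x\xi,\ \hat z(\theta)+\delta^3w).$$
A jump $e=(e_1,\hat e)$ produces the increments
$$\Delta t=\delta^4/c_t,\qquad \Delta\xi=\delta^2e_1/c_x,\qquad \Delta w=\delta^3\big(\hat e-n[\hat z(\theta+1/n)-\hat z(\theta)]\big).$$

By (H1) and Taylor's formula at $(\theta_c,z(\theta_c))$, every joint moment of these increments has an expansion to all orders in $\delta$. The coefficients are polynomials in $(t,\xi,w)$, and the remainders are bounded by the next power of $\delta$ times such a polynomial. Put $\mathbf a=(\mathsf A_{12},\dots,\mathsf A_{1d})(\theta_c)$. Modulo terms of order $\delta^6$,
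$$\mathbb E\Delta\xi=\frac{\delta^4}{c_t}\Big(t+\delta\frac{c_t}{c_x}\mathbf a\cdot w\Big),\qquad \mathbb E(\Delta\xi)^2=\frac{\delta^4}{c_t}.$$
Apart from these two and $\Delta t$, all moments start at order $\delta^6$ or later. For $\mathbb E\Delta w$ this uses $z'=\mathbf b$, and for $\mathbb E\Delta\xi\Delta w$ it uses (2.1).

Hence the one-step drift of a smooth function is described by a formal series $c_t^{-1}\delta^4\sum_{i\ge0}\delta^i\mathcal B_i$. Each $\mathcal B_i$ is a differential operator with polynomial coefficients and no zeroth-order term. The operator $\mathcal B_0$ is as above, and
$$\mathcal B_1=(c_t/c_x)(\mathbf a\cdot w)\,\partial_\xi.$$
Define
$$f_j=\mathcal G\sum_{i=1}^j\mathcal B_if_{j-i}\quad(j\ge1),\qquad f=\sum_{j=0}^J\delta^jf_j,$$
where $\mathcal G$ acts on the coefficient of each monomial in $w$. By Lemma 5, each $f_j$ with $j\ge1$ is a polynomial in $w$ with coefficients in $\mathcal W$. Moreover $f(t,0,w)=1$ exactly. Since $\mathcal B_0\partial_tf_0=-\partial_\xi f_0$, uniqueness gives
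$$f_1=(c_t/c_x)(\mathbf a\cdot w)\,\partial_tf_0.\tag{3.4}$$

**Lemma 6.** We have
$$\Pi=\mathbb P(\sigma\le\tau_0)+\mathbb E\big[f(-T,\xi_{\tau_0},w_{\tau_0});\ \sigma^*>\tau_0\big]+\tilde O(\delta^{J+1}).$$

*Proof.* First Taylor-expand the increment of $f$, to a sufficiently high fixed order, along the actual jumps of the chain. These stay in $\xi\ge0$. Then insert the moment expansions.

Only derivatives of $f$ of positive order occur. Their products with polynomials in $(t,\xi,w)$ are $\tilde O(1)$, uniformly in $\xi\ge0$, because $t,w=\tilde O(1)$ and $\mathcal W$ absorbs powers of $\xi$. The terms through order $\delta^{J+4}$ cancel by the definition of the $f_j$. So the one-step drift is $\tilde O(\delta^{J+5})$.

Let $\tau_1$ be the first integer time with $t\ge T$. There are $\tilde O(\delta^{-4})$ steps between $\tau_0$ and $\tau_1$, so the total drift up to $\sigma^*\wedge\tau_1$ is $\tilde O(\delta^{J+1})$.

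Outside the exceptional event of Lemma 4 there are two cases. If $\sigma\le\tau_1$, the final value of $f$ is $1$. Otherwise $\sigma>n\theta_1$ and $\xi_{\tau_1}\ge cT^2$, so the final value is negligible. Since $f=\tilde O(1)$ up to the stopping time, the exceptional event contributes a negligible amount. ∎

## 4. The chain before time $\tau_0$

At time $\tau_0$, the inner coordinates are related to $Y_{\tau_0}=y=(y_1,w)$ by
$$y_1=s_n+\delta c_x\zeta,\qquad s_n=\tfrac12\delta c_xT^2-\delta^{-3}z_1(\theta_0)=\delta^3T^3c(\theta_0),\tag{4.1}$$
where $\zeta=\xi-T^2/2$ and $c(\cdot)$ is a fixed smooth function.

Let $\vartheta$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Define a function on all of $\mathbb R^d$ by
$$\Psi(y)=1+\vartheta(\xi-T^2/4)\big(f(-T,\xi,w)-1\big).$$
For $0\le\xi\le T^2/4+1$ we have $\omega(-T,\xi)\le e^{-T/5}$. So on $\xi\ge0$, the difference $\Psi-f(-T,\cdot)$ is bounded by a negligible multiple of $(1+|w|)^C$. Also, for every multi-index $b$,
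$$|\partial^b\Psi(y)|\le\tilde O(\delta^{-b_1})(1+|y|)^C.\tag{4.2}$$

### 4.1 Expansion of the drift

One step changes $\theta=\tau/n$ by $\epsilon^2$ and $Y$ by $O(\epsilon)$. Taylor-expand a smooth function $U(\theta,y)$ to order $I+2$, and expand (H1) at $Z/n=z(\theta)+\epsilon y$. The term of order $\epsilon$ vanishes because $z'=\mathbf b$. Hence, before $\sigma^*\wedge\tau_0$, the one-step drift of $U(\tau/n,Y_\tau)$ is
$$\sum_{i=0}^I\epsilon^{i+2}\mathcal A_iU+\tilde O\Big(\max_{1\le q+|b|\le I+3}\epsilon^{\max(I+3,\,2q+|b|)}\|\partial_\theta^q\partial_y^bU\|\Big).\tag{4.3}$$
The norm is the supremum over $0\le\theta\le\theta_0$ and $|y|\le2\log^2n$. Each $\mathcal A_i$ is a finite sum of terms $c(\theta)y^a\partial_\theta^q\partial_y^b$ with $c$ smooth and $1\le2q+|b|\le i+2$. In particular,
$$\mathcal A_0=\partial_\theta+(\mathsf Ay)\cdot\nabla+\tfrac12\sum_{i,j}G_{ij}\partial_i\partial_j.$$

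Let $\Gamma=\Gamma_{\theta,s}$ be the propagator of $y'=\mathsf Ay$ from $\theta$ to $s$. The transition operator of $\mathcal A_0$ is
$$\mathcal P_{\theta,s}g(y)=\mathbb Eg(\Gamma y+\eta),\qquad \eta\sim N(0,\mathsf C),\qquad \mathsf C=\int_\theta^s\Gamma_{v,s}G(v)\Gamma_{v,s}^\top\,dv.$$
Define
$$U_0(\theta)=\mathcal P_{\theta,\theta_0}\Psi,\qquad U_j(\theta)=\int_\theta^{\theta_0}\mathcal P_{\theta,s}\sum_{i=1}^j(\mathcal A_iU_{j-i})(s)\,ds,\qquad U=\sum_{j=0}^J\epsilon^jU_j.$$
Then $\sum_{i=0}^j\mathcal A_iU_{j-i}=0$ for all $j$, and $U(\theta_0,\cdot)=\Psi$.

Let $\mathfrak D_j$ be the set of finite sums of operators
$$c(\theta,\theta_0)(\theta_0-\theta)^p\,y^a\partial_y^b,\qquad p\ge0,\quad |b|\ge1,\quad |b|-2p\le j,$$
where $p$ is an integer and $c$ is a smooth function that does not depend on $n$ or $\Psi$.

**Lemma 7.** For $j\ge1$ we have $U_j=\mathcal D_jU_0$ with $\mathcal D_j\in\mathfrak D_j$. For all $j\ge0$, the function $U_j(0,\cdot)$ is tame, and
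$$\|\partial_\theta^q\partial_y^bU_j\|=\tilde O(\delta^{-j-2q-|b|}).\tag{4.4}$$

*Proof.* A derivative in $y$ maps $\mathfrak D_jU_0$ into $\mathfrak D_{j+1}U_0$. Since $\mathcal A_0U_0=0$, a derivative in $\theta$ maps it into $\mathfrak D_{j+2}U_0$. The same holds for $U_0$ itself, with $j=0$. By induction, $\sum_{i\ge1}\mathcal A_iU_{j-i}\in\mathfrak D_{j+2}U_0$.

Differentiation and Gaussian integration by parts give the operator identities
$$\mathcal P_{\theta,s}\nabla=\Gamma^{-\top}\nabla\,\mathcal P_{\theta,s},\qquad \mathcal P_{\theta,s}\,y=(\Gamma y+\mathsf C\Gamma^{-\top}\nabla)\,\mathcal P_{\theta,s}.$$
Use them to move $\mathcal P_{\theta,s}$ to the right, where $\mathcal P_{\theta,s}U_0(s)=U_0(\theta)$. Each additional derivative comes with a factor $\mathsf C$, which is $s-\theta$ times a smooth matrix. Integration in $s$ supplies one more factor $\theta_0-\theta$. Thus $U_j\in\mathfrak D_jU_0$.

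It now suffices to prove
$$(\theta_0-\theta)^p|\partial_y^bU_0(\theta,y)|\le\tilde O\big(\delta^{-\max(|b|-2p,\,0)}\big)(1+|y|)^C.\tag{4.5}$$
Indeed, (4.5) implies (4.4), and taking $p$ large at $\theta=0$ gives tameness.

For $\theta=\theta_0$, (4.5) follows from (4.2). For $\theta<\theta_0$, take $s=\theta_0$ above. Then $\mathsf C=O(\theta_0-\theta)$, and $\mathsf C_{11}\ge c(\theta_0-\theta)$ because $G_{11}(\theta_c)>0$. So we may write $\eta=\eta_1\mathbf v+\eta'$, where $\mathbf v$ is a bounded deterministic vector with first coordinate $1$, and $\eta'$ is independent of $\eta_1$.

Express $\partial_y^bU_0$ through derivatives of $\Psi$ of order $|b|$, taken along $\mathbf v$ and along the coordinates $2,\dots,d$. By (4.2), the latter cost only $\tilde O(1)$. Remove up to $2p$ derivatives along $\mathbf v$ by integration by parts in $\eta_1$, each at a cost $O((\theta_0-\theta)^{-1/2})$. Each remaining one costs $\tilde O(\delta^{-1})$. This proves (4.5). ∎

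### 4.2 Reduction to the initial law

**Lemma 8.** We have $\Pi=\mathbb EU(0,Y_0)+\tilde O(\delta^{J+1})$.

*Proof.* Apply (4.3) to $\epsilon^jU_j$ with $I=J-j$, and sum over $j$. The main terms cancel. By (4.4), the one-step drift of $U$ is $\tilde O((\epsilon/\delta)^{J+3})=\tilde O(\delta^{2J+6})$. Over $O(n)$ steps this totals $\tilde O(\delta^{2J})$, and $2J\ge J+1$.

We claim that $U-1$ is negligible at every state with $X=0$, $\theta\le\theta_0$ and $|y|\le2\log^2n$. Write $\theta=\theta_c-\delta^2c_ts$ with $s\ge T$. At such a state $y_1=-\delta^{-3}z_1(\theta)$. This forces $\theta_c-\theta=o(1)$, and so $y_1=-(\frac12+o(1))\delta c_xs^2$. Consequently
$$(\Gamma_{\theta,\theta_0}y)_1=y_1+O(\delta^2s\log^2n)=-(\tfrac12+o(1))\delta c_xs^2.$$
By (4.1), $\Psi=1$ on a half-space $\{y_1\le-(\frac14+o(1))\delta c_xT^2\}$. Since $\operatorname{Var}\eta_1=O(\delta^2s)$, the point $\Gamma y+\eta$ lies outside this half-space with probability at most $e^{-cT^3}$. Therefore $U_0-1$ and all its $y$-derivatives are negligible at the state. Every term of $\mathcal D_j$ contains a derivative, so the claim follows.

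By (H3), we may discard the event $|Y_0|>\log n$. Optional stopping at $\sigma^*\wedge\tau_0$, together with Lemma 4, gives
$$\mathbb EU(0,Y_0)=\mathbb P(\sigma\le\tau_0)+\mathbb E[\Psi(Y_{\tau_0});\sigma^*>\tau_0]+\tilde O(\delta^{J+1}).$$
Now apply Lemma 6. ∎

## 5. Proof of Theorem 3

### 5.1 An expansion depending on $T$

Apply (H3) to the tame functions $U_j(0,\cdot)=\mathcal D_j\mathcal P_{0,\theta_0}\Psi$, and transfer the operators to the density, as follows.

Any polynomial in $(y,r)$ times $\varphi_{Q_0}(y-r\nu_0)$ can be written as $E(r,\nabla)\varphi_{Q_0}(y-r\nu_0)$ with $E$ a polynomial. Its integral is $E(r,0)$. The adjoint of $\mathcal D_j$ preserves this class of functions and produces functions of integral zero. The adjoint of $\mathcal P_{0,\theta_0}$ sends such a function to $E(r,\Gamma^\top\nabla)\varphi_{Q(\theta_0)}(y-r\nu(\theta_0))$, as one sees from the Fourier transform.

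Thus Lemma 8 becomes
$$\Pi=\int\Psi(y)\Big(1+\sum_{j=1}^J\epsilon^jE_j(\theta_0,r,\nabla)\Big)\varphi_{Q(\theta_0)}(y-r\nu(\theta_0))\,dy+\tilde O(\delta^{J+1}).\tag{5.1}$$
Here $E_j$ is a polynomial in $(r,\nabla)$ with coefficients smooth in $\theta_0$, and $E_j(\theta_0,r,0)=0$.

Up to a negligible error, we may replace $\Psi$ by
$$\mathbf 1_{\zeta<0}+\mathbf 1_{\xi\ge0}\Big(f_0-\mathbf 1_{\zeta<0}+\sum_{j=1}^J\delta^jf_j\Big)(-T,\xi,w).$$
The first summand contributes $\Phi\big((s_n-r\nu_1(\theta_0))/\sqrt{Q_{11}(\theta_0)}\big)$, plus Gaussian densities times polynomials.

The second summand is polynomial in $w$. Integrate out $w$, which leaves a Gaussian density in $y_1$ times polynomials, and substitute $y_1=s_n+\delta c_x\zeta$.

Now Taylor-expand the Gaussian factors in $\delta$, holding $T,r,\zeta$ fixed. Here we use $\theta_0=\theta_c-\delta^2c_tT$, $\epsilon=\delta^3$ and (4.1). The remainders are bounded by $\delta^{J+1}$ times a polynomial in $T,|r|,|\zeta|$, and Lemma 5 allows us to integrate them. We obtain
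$$\Pi=\Phi(-x)+\varphi(x)\sum_{j=1}^J\delta^jq_j(T,r)+\tilde O(\delta^{J+1}).\tag{5.2}$$

The function $q_j$ does not depend on $n$, $J$ or $K$. It is a finite linear combination, with coefficients polynomial in $(T,r)$, of $1$ and of integrals
$$\int_0^\infty\zeta^a\,g(-T,\xi)\,d\xi,$$
where $g$ is $f_0-\mathbf 1_{\zeta<0}$ or a coefficient of some $f_i$ with $i\ge1$. In particular, $q_j$ is defined for all real $T\ge1$ and is a polynomial in $r$ of bounded degree. By Lemma 5, its coefficients and their $T$-derivatives grow at most polynomially in $T$.

### 5.2 The coefficients converge

We exploit the fact that $\Pi$ does not depend on $T$. We claim that there are polynomials $a_j$ and numbers $\kappa_j>0$ such that, coefficientwise in $r$,
$$q_j(T,r)=a_j(r/\alpha)+O(\exp(-T^{\kappa_j})).\tag{5.3}$$

Suppose this holds for all indices $i<j$. Choose $K'\ge2$ with $K'\kappa_i>1$ for all such $i$, and take $K=K'+1$. Given a large real $T$, put $n=\lfloor\exp(T^{1/K'})\rfloor$.

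Subtract the two instances of (5.2), with $J=j$, belonging to admissible $T',T''\in[T,2T]$. The terms with $i<j$ have negligible differences. Hence
$$q_j(T',r)-q_j(T'',r)=\tilde O(\delta)\qquad(r\in\mathcal R_n\cap[-1,1]).$$
The admissible values of $T'$, $T''$ and $r$ are $O(\epsilon)$-dense, and the first derivatives of $q_j$ are $\tilde O(1)$. So the same bound holds for all real $T',T''\in[T,2T]$ and all $r\in[-1,1]$.

This bound is $O(\exp(-T^{1/K'}/7))$. Summing over dyadic intervals proves (5.3) on $[-1,1]$, and hence coefficientwise. This completes the induction.

Now use (5.2) with $J+1$ in place of $J$, taking $T$ close to a sufficiently high power of $\log n$. The errors from (5.3) are negligible, and $\varphi a_{J+1}$ is bounded. This proves the expansion in Theorem 3, with error $O(\delta^{J+1})$.

### 5.3 The first two coefficients

The shift $s_n$ and the terms $\epsilon^jE_j$ first enter at order $\delta^3$. The term $\delta^jf_j$ first enters at order $\delta^{j+1}$. So only $f_0$ and $f_1$ matter.

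Let $D(\theta,s)$ be the probability that the first coordinate of $N(r\nu(\theta),Q(\theta))$ is at most $s$. Its derivatives at $(\theta_c,0)$ satisfy
$$D_s=\varphi(x)/\sqrt{\mathsf Q},\qquad D_{ss}=x\varphi(x)/\mathsf Q.$$
For this Gaussian law at $\theta_c$, let $\bar w$ be the conditional mean of $w$ given $y_1=0$. Integrating the forward equation of $\mathcal A_0$ over $\{y_1<0\}$ gives
$$D_\theta=\tfrac12\mathsf GD_{ss}-(\mathbf a\cdot\bar w)D_s.\tag{5.4}$$

Put $\mu(T)=\mathbb ER_T$. By (3.1), the function $f_0$, extended by $1$ to $\xi<0$, contributes
$$\mathbb ED(\theta_0,\delta c_xR_T)=\Phi(-x)+\delta c_x\mu(T)D_s+\delta^2\big(\tfrac12c_x^2\,\mathbb ER_T^2\,D_{ss}-c_tTD_\theta\big)+\tilde O(\delta^3).$$
Also by (3.1), $\int_0^\infty f_0(-T,\xi)\,d\xi=T^2/2+\mu(T)$. Thus $\mu$ is smooth, and by (3.4) the contribution of $\delta f_1$ at order $\delta^2$ is
$$\delta^2c_t(\mathbf a\cdot\bar w)D_s\int_0^\infty\partial_tf_0(-T,\xi)\,d\xi=-\delta^2c_t(\mathbf a\cdot\bar w)D_s\,(T+\mu'(T)).$$
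Add the two contributions, using (5.4) and $c_x^2=\mathsf Gc_t$. For fixed $r$ we get
$$q_1=\beta\mu(T),\qquad q_2=\tfrac12\beta^2x\,(\mathbb ER_T^2-T)+O(|\mu'(T)|).$$

We have $\mu(T)=\mathbb EM_T\to\Omega$. In particular, $\mu'(T)\to0$ along some sequence $T\to\infty$.

Let $S_T$ be the almost surely unique maximiser in the definition of $M_T$. The Cameron–Martin formula gives
$$\mathbb E[M_TW(-T)]=\frac d{dh}\Big|_{h=0}\mathbb E\max_{s\ge-T}\big(W(s)+hs_--s^2/2\big)=\mathbb E(S_T)_-.$$
Differentiation under the expectation is allowed because the maximum is $T$-Lipschitz in $h$. Since $(S_T)_-\le S_-$, dominated convergence and symmetry give
$$\mathbb ER_T^2-T=\mathbb EM_T^2-2\,\mathbb E(S_T)_-\longrightarrow\mathbb EM^2-\mathbb E|S|=\Omega_2.$$
By (5.3), $a_1=\beta\Omega$ and $a_2(x)=\frac12\beta^2\Omega_2x$. Theorem 3 is proved. ∎

## 6. The peeling chain

To handle small cores later, we condition on $s$ specified edges forming a specified stopping set on $v$ vertices. Here $s$ and $v$ are fixed, and $s=v=0$ is allowed. Call these $v$ vertices *protected*.

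Put $\theta_c=1-u^l$. Fix $0<\kappa<1-\theta_c$ and let $\theta_1=1-\kappa$. Let $\Pi_{s,v}$ be the conditional probability that the core has at least $\kappa n$ edges.

**Proposition 9.** Uniformly for $|x|\le3\sqrt{\log n}$, the probability $\Pi_{s,v}$ has an expansion as in Theorem 3, with the constants (1.1) and $r=(m-\rho_cn)/\sqrt n$.

*Proof.* We use the chain of [5], in a ball-by-ball form similar to that of [9].

**The chain.** Throw $l(n-s)$ labelled balls independently into the $m$ vertices. Independently, group them uniformly into edges. An unprotected vertex is *heavy* if it holds at least $k$ balls, and *light* otherwise. Balls in light vertices are light, and all other balls are heavy. Let $X$, $H$ and $V$ count light balls, heavy balls and heavy vertices.

While $X>0$, remove the light ball with the smallest label. Then reveal and remove its $l-1$ partners, one at a time and in random order. Each partner is uniform among the remaining balls. After $\tau$ such steps, $X+H=l(n-s-\tau)$. At time $\sigma$ the remaining edges and the $s$ specified edges form the core, which therefore has $n-\sigma$ edges. So $\Pi_{s,v}=\mathbb P(\sigma\le n\theta_1)$.

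We reveal only the positions of the light balls and the set of heavy vertices. The placement of the heavy balls then stays uniform among all placements in heavy and protected vertices that give each heavy vertex at least $k$ balls. To see this, consider the removal of a heavy ball.

- If no vertex becomes light, every resulting placement has exactly $V+v$ preimages.
- If a vertex becomes light, every resulting placement has one preimage, once that vertex and its balls are revealed.

Hence $Z=(X,V)$ is a Markov chain with bounded jumps and $X\ge0$.

**Hypothesis (H1).** Let $e_k(y)=\sum_{j\ge k}y^j/j!$. Removing a given heavy ball makes a vertex light with probability
$$\frac{V}{H\,(k-1)!}\cdot\frac{[y^{H-k}]\,e_k(y)^{V-1}e^{vy}}{[y^H]\,e_k(y)^Ve^{vy}}.\tag{6.1}$$

We use the saddle-point theorem for large powers [6, Theorem VIII.8]. Let $B$ be entire with positive coefficients, and let $C\not\equiv0$ be entire with nonnegative coefficients. Uniformly for $N/j$ in compact subsets of $(0,\infty)$, there is a full expansion
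$$[y^N]\,C(y)B(y)^j\sim c(\lambda)\,j^{-1/2}B(\lambda)^j\lambda^{-N}\Big(C(\lambda)+\sum_{i\ge1}c_i(\lambda)j^{-i}\Big).$$
Here $\lambda B'(\lambda)/B(\lambda)=N/j$, the $c_i$ are smooth, and $c>0$ does not depend on $C$.

Apply this with $B=e_k/y^k$, $j=V-1$, $N=H-kV$, and $C=e^{vy}$ or $C=Be^{vy}$. It follows that (6.1) has a full expansion in $1/n$, with coefficients smooth in $\mathbf h=(H,V)/n$, locally uniformly on $\{h_1>kh_2>0\}$. The leading term is $\pi(\lambda)$, where $\lambda\psi_{k-1}(\lambda)/\psi_k(\lambda)=h_1/h_2$.

Each transition probability is a fixed polynomial in quantities of the form (6.1) and in fractions of balls that are heavy, with arguments shifted by bounded amounts. This gives (H1). The resulting formulas remain smooth across $X=0$.

To leading order, with $L=l(1-\theta)$, the $l-1$ partners act independently. Each changes $(H,V)$ by $-(k,1)$ with probability $h_1\pi/L$, by $-(1,0)$ with probability $h_1(1-\pi)/L$, and otherwise by $0$. Write $\mathbf d(\mathbf h)/L$ and $\mathbf C(\mathbf h)/L$ for the mean and the second-moment matrix of this change. Thus
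$$\mathbf d=-h_1\big(1+(k-1)\pi,\ \pi\big).$$

**Hypothesis (H2).** Let a dot denote $\frac L{l-1}\frac d{d\theta}$, and put $\chi(j)=(j,1)\mathbf 1_{j\ge k}$. The fluid equation is $\dot{\mathbf h}=\mathbf d(\mathbf h)$. For every $\rho$ it has the solution
$$\mathbf h=\rho\,\mathbb E\chi(\mathrm{Po}(\lambda))=\rho\big(\lambda\psi_{k-1}(\lambda),\psi_k(\lambda)\big),\qquad \lambda=\frac l\rho(1-\theta)^{(l-1)/l},\tag{6.2}$$
as one checks using $\dot\lambda=-\lambda$. We have $z_1=L-h_1=L(1-e^{g(\lambda)})$, where
$$g(\lambda)=\log\psi_{k-1}(\lambda)-\frac{\log(\rho\lambda/l)}{l-1},\qquad \lambda g'(\lambda)=(k-1)\pi(\lambda)-\frac1{l-1}.$$
So $g$ has a unique, nondegenerate maximum, at $\lambda_*$. For $\rho=\rho_c$ the maximum value is $0$, and it is attained at $\theta=\theta_c$. Using $\lambda\pi'=\pi(k-1-\lambda-(k-1)\pi)$, we find
$$z_1''(\theta_c)=-\frac{(l-1)^2(k-1)}{L_*}\lambda_*\pi'(\lambda_*)=\mathsf F>0.$$
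At $\theta_c$ we have $h_1=L_*$, so $G_{11}=(l-1)(k-1)^2\pi(1-\pi)=\mathsf G>0$. This proves (H2).

**Hypothesis (H3).** The initial ball counts of the vertices are independent $\mathrm{Po}(\gamma)$ variables, $\gamma=l/\rho_c$, conditioned to sum to $l(n-s)$. For $D\sim\mathrm{Po}(\gamma)$, the vector $(\chi(D),D)$ has all moments. Its values at $D=0,1,k,k+1$ show that its minimal lattice is $\mathbb Z^3$.

We apply the local Edgeworth theorem [2, Theorem 22.1 and Corollary 22.3]. For a sum of $j$ such vectors and any $I$, the point probabilities equal the Gaussian density times $1+\sum_{i=1}^Ij^{-i/2}P_i$, with $\ell^1$ error $o(j^{-I/2})$. The $P_i$ are polynomials in the standardised variable.

Take $j=m-v=\rho_cn+r\sqrt n-v$ and re-expand in $\epsilon$. The protected vertices add an independent vector $(D',0,D')$ with $D'\sim\mathrm{Po}(v\gamma)$. Taylor expansion in $\epsilon D'$ shows that this preserves the form of the expansion.

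The conditioning event has probability at least $n^{-C}$, because $r=O(\sqrt{\log n})$. Since $I$ is arbitrary, we may divide by the expansion of this probability. Therefore $|Y_0|>\log n$ has negligible probability, and on the lattice of $Y_0$,
$$\mathbb P(Y_0=y)=\epsilon^2\varphi_{Q_0}(y-r\nu_0)\Big(1+\sum_{j=1}^J\epsilon^j\tilde P_j(y,r)\Big)$$
up to an $\ell^1$ error $\tilde O(\epsilon^{J+1})$. The $\tilde P_j$ are polynomials, and $Q_0$ is positive definite.

For tame test functions, Poisson summation replaces the lattice sum by the integral with negligible error. Taking the test function $1$ and inducting on $j$ shows that each correction term has integral zero, since that integral is a polynomial in $r$. This proves (H3).

In the coordinates $(H,V)$, Gaussian conditioning gives
$$\nu_0=\partial_\rho\mathbf h(0),\qquad Q_0=\rho_c\Sigma(\gamma)-\mathbf d\mathbf d^\top/l,$$
where $\Sigma(\lambda)=\operatorname{Cov}\chi(\mathrm{Po}(\lambda))$. Here we used $\operatorname{Cov}(\chi(D),D)=\gamma\,\partial_\gamma\mathbb E\chi(D)=-\mathbf d/\rho_c$.

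**The constants $\mathsf N$ and $\mathsf Q$.** Since (6.2) solves the fluid equation for every $\rho$, we have $\nu=\partial_\rho z$. Hence $\nu_1(\theta_c)=(k-1)\pi h_1/\rho_c=\mathsf N$.

In the coordinates $(H,V)$, with $\mathbf J=D\mathbf d$, the covariance equation is
$$\dot Q=\mathbf JQ+Q\mathbf J^\top+\mathbf C-\mathbf d\mathbf d^\top/L.$$
We claim that its solution is
$$Q=\rho_c\Sigma(\lambda)-\Big(\frac1{l^2}+\frac{l-1}{lL}\Big)\mathbf d\mathbf d^\top.\tag{6.3}$$
The initial value is correct. Also $\dot{\mathbf d}=\mathbf J\mathbf d$, and the dot derivative of the bracket is $1/L$. It remains to show that $\dot\Sigma=\mathbf J\Sigma+\Sigma\mathbf J^\top+\mathbf C/\rho_c$.

The law $\mathrm{Po}(\lambda)$ with $\dot\lambda=-\lambda$ evolves under the death generator $\mathcal N\chi(j)=j(\chi(j-1)-\chi(j))$. Therefore
$$\dot\Sigma=\operatorname{Cov}(\mathcal N\chi,\chi)+\operatorname{Cov}(\chi,\mathcal N\chi)+\mathbf C/\rho_c.$$
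Tilting a Poisson law by $e^{a\cdot\chi}$ leaves its restriction to $\{j\ge k\}$ proportional to a Poisson law. So $\mathbb E_a\mathcal N\chi=\mathbf d(\mathbb E_a\chi)$ for all $a\in\mathbb R^2$. Differentiate at $a=0$, noting that $\mathbf d$ is homogeneous of degree one. This gives $\operatorname{Cov}(\mathcal N\chi,\chi)=\mathbf J\Sigma$, which proves (6.3).

At $\theta_c$ we have
$$d_1=-\frac{lL_*}{l-1},\qquad \rho_c\Sigma_{11}=L_*\lambda_*(1-u)+\frac{lL_*}{l-1}.$$
Since $X+H$ is deterministic, (6.3) gives $Q_{11}(\theta_c)=\mathsf Q$, which is therefore positive. Theorem 3 now applies. ∎

## 7. Small cores and the proof of Theorem 1

Put $\eta=l-1-l/k>0$. The next lemma is a standard first-moment bound; compare [5, Lemma 4.7].

**Lemma 10.** Let $m/n$ range over a compact subset of $(0,\infty)$. For sufficiently small $\kappa>0$ and every fixed $s_0\ge1$, the expected number of stopping sets with between $s_0$ and $\kappa n$ edges is $O(n^{-\lceil\eta s_0\rceil})$. Also, for some $\kappa'>0$, the probability that the core is nonempty and covers fewer than $2\kappa'm$ vertices is $O(1/n)$.

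*Proof.* A stopping set with $s$ edges covers at most $v=\lfloor ls/k\rfloor$ vertices. The expected number of these sets is at most
$$\binom ns\binom mv(v/m)^{ls}\le\big(C(s/n)^\eta\big)^s.$$
For fixed $s$, the left side is $O(n^{-\lceil\eta s\rceil})$. The right side is at most $(Cn^{-\eta/2})^s$ for $s\le\sqrt n$, and at most $2^{-s}$ for $s\le\kappa n$. Summing gives the first claim.

The probability that some $\lceil\kappa n\rceil$ edges lie within $2\kappa'm$ vertices is at most $2^{n+m}(2\kappa')^{l\kappa n}$. This is exponentially small for small $\kappa'$, and the second claim follows. ∎

*Proof of Theorem 1.* Take $\kappa<1-\theta_c$ as in Lemma 10. Let $\mathcal E$ be the event that the core has at least $\kappa n$ edges.

Define the Möbius function on stopping sets by $\mathfrak m(\emptyset)=1$ and
$$\sum_{I'\subseteq I}\mathfrak m(I')=0\qquad(I\ne\emptyset),$$
where the sum runs over stopping subsets. Then $\mathfrak m(I)$ depends only on the isomorphism type of $I$.

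Put $\Lambda=\sum_{|I|\le s_0}\mathfrak m(I)$. If the core has at most $s_0$ edges, then $\Lambda$ is the indicator that the core is empty. The union of two stopping sets is a stopping set, so Lemma 10 gives $\mathbb E\Lambda^2=O(1)$. By Cauchy–Schwarz and Lemma 10,
$$1-P(n,m)=\mathbb E[\Lambda;\mathcal E^c]+O(n^{-\eta s_0/2}).$$

Summing over the possible stopping sets,
$$\mathbb E[\Lambda;\mathcal E^c]=1-\Pi_{0,0}+\sum_{s=1}^{s_0}\sum_{v\le ls/k}c_{s,v}\binom ns\binom mvm^{-ls}(1-\Pi_{s,v}).$$
Here the constant $c_{s,v}$ is the sum of $\mathfrak m$ over all $s$-tuples of edges that form a stopping set covering exactly $[v]$.

Each factor $\binom ns\binom mvm^{-ls}$ has an expansion in powers of $n^{-1/2}$, with coefficients polynomial in $x$, starting at order $n^{-1}$ or later. Take $s_0$ large and apply Proposition 9. This proves the expansion for bounded $x$, with the stated $A_1$, $A_2$ and $B_1,\dots,B_5$.

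It remains to prove uniformity in $m$ for $J\le5$. For $|x|\le3\sqrt{\log n}$, it follows from Proposition 9 and $P(n,m)=\Pi_{0,0}+O(1/n)$. Outside this range, the approximation is within $O(1/n)$ of $\mathbf 1_{x<0}$. We show the same for $P(n,m)$, using that it increases with $n$. Let $x'$ be the value of $x$ at $(n',m)$.

- If $x>3\sqrt{\log n}$, compare with $n'\ge n$ such that $x'/\sqrt{\log n'}\in[2,3]$.
- If $x<-3\sqrt{\log n}$ and $n\le(k-1)m$, compare with $n'\le n$ such that $x'/\sqrt{\log n'}\in[-3,-2]$. Here $n'$ is of order $n$.
- If $n>(k-1)m$, then $P(n,m)=1$, because deleting a light vertex removes at most $k-1$ edges. ∎

## 8. Simple hypergraphs: proof of Theorem 2

Let $f$ now denote the indicator that the core covers at least $\kappa'm$ vertices, with $\kappa'$ from Lemma 10. It increases when edges are added.

**Lemma 11.** Let $G_0$ consist of $n-2$ independent uniform edges. Uniformly over deterministic sets $\mathcal K$ of at most three edges,
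$$\mathbb P\big(f(G_0)=0,\ f(G_0\cup\mathcal K)=1\big)=O(n^{-1/2}).$$

*Proof.* Let $\mathcal S$ be the vertex set of $\mathcal K$, and put $m'=m-|\mathcal S|$. Condition on which of the $l(n-2)$ positions in $G_0$ are occupied by vertices of $\mathcal S$. Their number $D$ is binomial with bounded mean.

Form $G^-$ from $G_0$ by deleting the edges that contain such a position. Form $G^+$ from $G_0$ by refilling these positions with independent uniform vertices outside $\mathcal S$. Conditionally, both graphs have independent uniform edges on $m'$ vertices. Moreover $G^-\subseteq G^+$, and they differ by at most $D$ edges.

Suppose the event of the lemma occurs. Then $f(G^-)=0$. With probability at least $(\kappa'/2)^D$, all the new vertices are covered by the core of $G_0\cup\mathcal K$. In that case the edges of this core that belong to $G_0$ become a nonempty stopping set of $G^+$, since $\mathcal K$ contributes no degree outside $\mathcal S$. So the conditional probability of the event is at most
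$$(2/\kappa')^D\,\mathbb P\big(f(G^-)=0,\ G^+\text{ has a nonempty core}\big).$$

For $D\le\sqrt n$, Lemma 10 bounds the last probability by
$$P(n-2,m')-P(n-2-D,m')+O(1/n).$$
By the uniform form of Theorem 1 with $J=2$, this is $O((1+D)n^{-1/2})$. The same bound is trivial for $D>\sqrt n$. Finally, $\mathbb E[(2/\kappa')^D(1+D)]=O(1)$. ∎

*Proof of Theorem 2.* Let $e=(e_1,\dots,e_n)$ be the random edges. Let $g$ be the indicator that no edge repeats a vertex and no two edges have the same vertex set. Given $g=1$, the hypergraph is uniform among simple hypergraphs. Also,
$$\mathbb Eg=\prod_{i=0}^{n-1}\frac{l!\,\big(\binom ml-i\big)}{m^l}\ge c>0$$
for large $n$. By Theorem 1 and Lemma 10, it suffices to show that $\operatorname{Cov}(f,g)=O(n^{-1/2})$.

Let $e'$ be an independent copy of $e$. Obtain $e^{(i)}$ from $e$ by replacing $e_i$ with $e_i'$, and obtain $e^{[i]}$ by replacing the first $i$ edges. Telescoping $g(e)-g(e')$ and exchanging $e_i$ with $e_i'$ gives the standard identity (compare [3])
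$$\operatorname{Cov}(f,g)=\frac12\sum_{i=1}^n\mathbb E\Big[\big(f(e)-f(e^{(i)})\big)\big(g(e^{[i-1]})-g(e^{[i]})\big)\Big].$$

The second factor vanishes unless one of the following occurs:

- $e_i$ or $e_i'$ repeats a vertex;
- for some $j\ne i$, one of $e_i,e_i'$ has the same vertex set as one of $e_j,e_j'$.

The probabilities of these events sum to $O(1/n)+O(n^{1-l})=O(1/n)$. Each event is determined by $e_i,e_i',e_j,e_j'$ for a single $j\ne i$.

Condition on these four edges, and let $G_0$ consist of the other $n-2$ edges of $e$. If $f(e)\ne f(e^{(i)})$, then $f(G_0)=0$ and $f(G_0\cup\{e_i,e_i',e_j\})=1$. By Lemma 11, this has probability $O(n^{-1/2})$. Each summand is therefore $O(n^{-3/2})$, and $\operatorname{Cov}(f,g)=O(n^{-1/2})$. ∎
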